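\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}

\title{Large-time behavior of solutions of parabolic equations on the
real line: quasiconvergence without nondegeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=u_{xx}+f(u)$ on $\R$, where $f$ is
only assumed to be locally Lipschitz. Suppose that the initial value has
limits at $x=\pm\infty$. We prove that all limit profiles as
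$t\to\infty$ are steady states, unless both limits equal the same
repelling zero $\theta$ of $f$ and $u(\cdot,t)-\theta$ has infinitely
many zeros at all times. Known examples show that this exception is
needed. The result removes the nondegeneracy hypothesis from theorems of
Pauthier and Pol\'a\v cik and answers a question of theirs. It rests on
a quasiconvergence criterion that requires no limits at infinity. For
slightly smoother $f$, we also treat all compactly supported initial data.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
 u_t&=u_{xx}+f(u), && x\in\R,\ t>0, \label{eq}\\
 u(x,0)&=u_0(x), && x\in\R, \label{ic}
\end{align}
with $f$ locally Lipschitz and $u_0$ bounded and continuous. A
\emph{bounded solution} is a classical solution that is bounded on
$\R\times[0,\infty)$. Its \emph{limit profiles} are the elements of
\[
 \om(u):=\{\vp:\ u(\cdot,t_n)\to\vp\text{ locally uniformly for some }
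 t_n\to\infty\}.
\]
The solution is \emph{convergent} if it has just one limit profile, and
\emph{quasiconvergent} if every limit profile is a steady state.

On a bounded interval, with the usual boundary conditions, bounded
solutions converge \cite{Ma,Ze}. On the line, $\om(u)$ always contains a
steady state \cite{GS}, but it may contain other functions as well
\cite{P1,P2}. One therefore looks for conditions on $u_0$. If $f(0)=0$,
nonnegative data with compact support give convergence \cite{DM}, and
nonnegative data vanishing at infinity give quasiconvergence \cite{MP}.
Front-like data give quasiconvergence too \cite{P3}. For gradient
systems with stable limits at infinity, see \cite{Ri}.

Pauthier and Pol\'a\v cik made a systematic study of initial data in
\[
 \cV:=\{v\in C(\R):\ v\text{ has finite limits at }-\infty
 \text{ and }+\infty\}.
\]
In \cite{PP1} they proved that a bounded solution is quasiconvergent if
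$u_0(-\infty)\ne u_0(+\infty)$, whatever the nonlinearity. In
\cite{PP2,PP3} they treated equal limits, $u_0(\pm\infty)=\theta$, under
the following condition.
\begin{itemize}
\item[(ND)] Near each of its zeros, $f$ is of class $C^1$ and has a
nonzero derivative.
\end{itemize}
Assuming (ND), they obtained quasiconvergence when $f(\theta)\ne0$ or
$f'(\theta)<0$ \cite{PP2}. When $f(\theta)=0<f'(\theta)$, they obtained
it for solutions having finitely many critical points at some time
\cite{PP3}. They expected (ND) to be unnecessary
\cite[Section 1.2]{PP2}. They also asked whether it is enough that
$u(\cdot,t)-\theta$ have finitely many zeros at some time
\cite[Remark 1.3(ii)]{PP3}. We confirm the expectation and answer the
question affirmatively.

Let $F(s):=\int_0^sf$. The steady states of \eqref{eq} correspond to the
solutions of the planar system
\begin{equation}\label{sys}
 u_x=v,\qquad v_x=-f(u).
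\end{equation}
Those given by homoclinic orbits are called \emph{ground states}, and
those given by heteroclinic orbits \emph{standing waves}. All our
theorems have the following conclusion.
\begin{itemize}
\item[(Q)] The solution $u$ is quasiconvergent. Each $\vp\in\om(u)$ is a
constant steady state, a ground state, or a standing wave, and the
constant $\vp_x^2/2+F(\vp)$ is the same for all $\vp\in\om(u)$.
\end{itemize}
A zero $\theta$ of $f$ is \emph{repelling} if $(s-\theta)f(s)>0$ for all
$s\ne\theta$ close to $\theta$.

\begin{theorem}\label{thm1}
Let $f$ be locally Lipschitz, $u_0\in\cV$, and
$\theta^\pm:=u_0(\pm\infty)$. If the solution $u$ of \eqref{eq},
\eqref{ic} is bounded, then {\rm (Q)} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\theta^-\ne\theta^+$;
\item[\rm(b)] $\theta^-=\theta^+$, and this number is not a repelling
zero of $f$;
\item[\rm(c)] $\theta^-=\theta^+=\theta$, and $u(\cdot,t)-\theta$ has
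finitely many zeros for some $t>0$.
\end{itemize}
\end{theorem}

Case (a) is the theorem of \cite{PP1}, which we quote. Cases (b) and (c)
follow from a criterion in which $u_0$ need not have limits.

\begin{theorem}\label{thm2}
Let $f$ be locally Lipschitz and let $u$ be a bounded solution of
\eqref{eq} with the following property.
\begin{itemize}
\item[\rm(H)] Whenever $p<q$ and $f(p)<0<f(q)$, there is a zero
$c\in(p,q)$ of $f$ such that $u(\cdot,t)-c$ has finitely many zeros for
some $t>0$.
\end{itemize}
Then {\rm (Q)} holds. In particular, {\rm (Q)} holds if $u(\cdot,t)$ has
finitely many critical points for some $t>0$.
\end{theorem}

A compactly supported function may change sign infinitely often near the
ends of its support, and then it is not clear whether (c) holds. Such
data were previously covered under a sign condition \cite{DM}, or under
restrictions on their oscillation \cite[Remark 1.5]{PP2}. A little
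smoothness of $f$ at one point makes these restrictions unnecessary.

\begin{theorem}\label{thm3}
Let $f$ be locally Lipschitz. Assume that, for some $\theta,\kappa\in\R$
and $r>1$,
\begin{equation}\label{holder}
 f(s)=\kappa(s-\theta)+O(|s-\theta|^r)\quad\text{as }s\to\theta.
\end{equation}
If $u_0-\theta$ has compact support and the solution $u$ of \eqref{eq},
\eqref{ic} is bounded, then {\rm (Q)} holds.
\end{theorem}

Finally, quasiconvergence cannot be improved to convergence in Theorems
\ref{thm1} and \ref{thm2}. The slow drift of a standing wave, left as a
possibility in \cite[Figure 1]{PP1}, does occur.

\begin{prop}\label{example}
There are $f\in C^\infty(\R)$ and a nonincreasing $u_0\in\cV$ with
$u_0(\mp\infty)=\pm1$ such that $u$ is bounded and $\om(u)$ consists of
the constants $\pm1$ and all translates of a standing wave.
\end{prop}

\begin{remark}
\begin{itemize}
\item[(i)] Theorem \ref{thm1} contains the quasiconvergence theorems of
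\cite{MP,PP2,PP3}. The zero set of $f$ is arbitrary; it may contain
intervals or Cantor sets.

\item[(ii)] The exception in Theorem \ref{thm1} cannot be dropped.
Suppose that $f\in C^1$, that $\theta$ is a repelling zero, and that on
each side of $\theta$ there is a nearest zero, at which $f'<0$. Then some
bounded solution with $u_0(\pm\infty)=\theta$ is not quasiconvergent
(\cite{P1,P2}; see also \cite[Section 1.3]{PP2}).

\item[(iii)] If $f(c)=0$ and $u_0(x)\ne c$ for large $|x|$, then
$u(\cdot,t)-c$ has finitely many zeros for $t>0$, by the maximum
principle and Lemma \ref{zero} below. For example, when $f(u)=u-u^3$,
Theorem \ref{thm2} applies to every bounded continuous $u_0$ whose zero
set is bounded.

\item[(iv)] It is also asked in \cite[Remark 1.3(ii)]{PP3} whether
nonoscillation near only one of $\pm\infty$ is sufficient. We do not
settle this. Nor do we know whether \eqref{holder} is needed in
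Theorem \ref{thm3} when $\theta$ is a repelling zero.
\end{itemize}
\end{remark}

As in \cite{MP,PP1}, our aim is to show that no limit profile is tangent
to a nonconstant periodic steady state $\psi$. The obstacle is that
$u-\psi$ may have infinitely many zeros. We pair the nodal intervals of
$u-c$ with consecutive nodal intervals of $\psi-c$, and count only the
zeros of $u-\psi$ that lie in paired intervals. After a correction, this
count is finite and nonincreasing in time. When $u-c$ has no zeros, it
reduces to counting intersections with a single arch of $\psi$, a device
familiar from the study of nonnegative solutions \cite{DM,MP}. The
classification of entire solutions in \cite{PP2,PP3} is not needed.

Section \ref{prelims} collects known tools. Theorems \ref{thm1} and
\ref{thm2} are proved in Section \ref{main}, Theorem \ref{thm3} in
Section \ref{compact}, and Proposition \ref{example} in
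Section \ref{drift}.

Let $|u|\le M$. In Sections \ref{prelims}--\ref{compact} we change $f$
outside $[-M-1,M+1]$ so that
\begin{equation}\label{mf}
 f(s)=s\quad\text{for all large }|s|.
\end{equation}
This affects neither (Q) nor the hypotheses of Theorems \ref{thm1} and
\ref{thm3}. It also preserves (H). Indeed, let $p<q$ and $f(p)<0<f(q)$
for the new $f$. Any zero in $(p,q)\setminus[-M,M]$ can serve as $c$. If
there is none, the original hypothesis applies to the pair
$\max\{p,-M-1\}$, $\min\{q,M+1\}$.

\section{Preliminaries}\label{prelims}

The facts stated without proof in this section are standard; see
\cite[Section 2]{PP1} and \cite[Section 2]{PP2}.

\subsection{Steady states in the phase plane}

System \eqref{sys} conserves $H(u,v):=v^2/2+F(u)$, whose level sets are
compact by \eqref{mf}. Every orbit is an equilibrium, a nonstationary
periodic orbit, a homoclinic orbit, or a heteroclinic orbit. Let $\cP_0$
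be the union of the nonstationary periodic orbits. Every other orbit has
an equilibrium in its closure, so $H$ maps $\R^2\setminus\cP_0$ into the
set of critical values of $F$. This set has measure zero by Sard's
theorem. Hence
\begin{equation}\label{sard}
 H\text{ is constant on each connected subset of }\R^2\setminus\cP_0.
\end{equation}

Let $\psi$ be a nonconstant periodic steady state, $p=\min\psi$, and
$q=\max\psi$. Then
\begin{equation}\label{per}
 f(p)<0<f(q),\qquad \psi'(x)\ne0\ \text{ whenever }p<\psi(x)<q.
\end{equation}
For $\vp\in C^1(\R)$ we write $\tau(\vp):=\{(\vp(x),\vp'(x)):x\in\R\}$.

\subsection{The $\om$-limit set and entire solutions}\label{entire}

Let $u$ be a bounded solution. The set $\om(u)$ is nonempty, compact,
and connected in $C^1_{loc}(\R)$. For each $\vp\in\om(u)$ there are
$t_n\to\infty$ and a solution $U$ of \eqref{eq} on $\R^2$ such that
\begin{equation}\label{ent}
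 u(\cdot,\cdot+t_n)\to U\text{ in }C^1_{loc}(\R^2),\quad
 U(\cdot,0)=\vp,\quad U(\cdot,t)\in\om(u)\ \ (t\in\R).
\end{equation}
The next lemma is a form of an argument from \cite{MP}.

\begin{lemma}\label{reduce}
\begin{itemize}
\item[\rm(i)] If $U$ solves \eqref{eq} and $(U,U_x)\notin\cP_0$
throughout an open connected set $G\subset\R^2$, then $U_t=0$ in $G$.
\item[\rm(ii)] If $\tau(\vp)\cap\cP_0=\emptyset$ for all $\vp\in\om(u)$,
then {\rm (Q)} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{sard}, $U_x^2/2+F(U)$ is constant in $G$. Differentiation
in $x$ gives $U_xU_t=0$. On the open subset of $G$ where $U_t\ne0$ we
thus have $U_x=0$. There $U_t=f(U)$ and $F(U)$ is constant, so
$0=\partial_tF(U)=U_t^2$. This subset is therefore empty.

(ii) By (i) and \eqref{ent}, each $\vp\in\om(u)$ is a steady state, and
by assumption it is not a nonconstant periodic one. The union of the
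sets $\tau(\vp)$ is a continuous image of $\om(u)\times\R$. It is
connected, so $H$ is constant on it by \eqref{sard}.
\end{proof}

\subsection{The zero number}

The difference of two bounded solutions of \eqref{eq} solves an equation
\begin{equation}\label{lin}
 v_t=v_{xx}+\ell(x,t)v,\qquad x\in\R,\ t\in(s,T),
\end{equation}
with $\ell$ bounded and measurable. Let $z_I(v(\cdot,t))$ be the number
of zeros of $v(\cdot,t)$ in $I$, counted without multiplicity. A zero is
\emph{multiple} if $v_x$ also vanishes there. The following lemma comes
from \cite{An,Ch}; for moving endpoints see \cite[Section 2.1]{PP2}.

\begin{lemma}\label{zero}
Let $v\not\equiv0$ be a bounded solution of \eqref{lin}. Let either
$I(t)\equiv\R$, or let $I(t)$ be a bounded open interval whose endpoints
are continuous in $t$ and are never zeros of $v(\cdot,t)$.
\begin{itemize}
\item[\rm(i)] For each $t\in(s,T)$, the zeros of $v(\cdot,t)$ are isolated.
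\item[\rm(ii)] The function $Z(t):=z_{I(t)}(v(\cdot,t))$ is nonincreasing.
\item[\rm(iii)] If $Z(t_0)<\infty$ and $v(\cdot,t_0)$ has a multiple
zero in $I(t_0)$, then $Z(t)>Z(t_0)$ for $t<t_0$.
\end{itemize}
\end{lemma}

\begin{remark}\label{eventually}
Suppose that $T=\infty$ and $Z$ is finite at some time. Then, for large
$t$, $Z$ is constant and the zeros in $I(t)$ are simple. By the implicit
function theorem they depend continuously on $t$.
\end{remark}

\begin{lemma}[{\cite[Lemma 2.6]{DM}}]\label{robust}
Let $w\not\equiv0$ be a bounded solution of \eqref{lin} such that
$w(\cdot,t_0)$ has a multiple zero at $x_0$, and let $w_n\to w$ in
$C^1_{loc}(\R\times(s,T))$. Then there are $(x_n,s_n)\to(x_0,t_0)$ such
that $x_n$ is a multiple zero of $w_n(\cdot,s_n)$ for all large $n$.
\end{lemma}

\section{Proofs of the main results}\label{main}

Fix a bounded solution $u$. We call a zero $c$ of $f$ \emph{admissible}
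if there are continuous functions $\beta^-<\beta^+$, defined for large
$t$, such that
\begin{equation}\label{walls}
 \lim_{t\to\infty}\beta^\pm(t)=\pm\infty,\qquad
 u(\beta^\pm(t),t)\ne c\ \text{ for all large }t.
\end{equation}

\begin{lemma}\label{adm}
If $f(c)=0$ and $u(\cdot,t)-c$ has finitely many zeros for some $t>0$,
then $c$ is admissible.
\end{lemma}

\begin{proof}
By Remark \ref{eventually}, for large $t$ the zeros are given by
finitely many continuous functions $\zeta_j(t)$. Take
$\beta^\pm(t)=\pm\big(t+\sum_j|\zeta_j(t)|\big)$.
\end{proof}

\subsection{Matched zeros and intersections with periodic steady states}

The following proposition is the main step.

\begin{prop}\label{key}
Let $\psi$ be a nonconstant periodic steady state such that
$(\min\psi,\max\psi)$ contains an admissible zero $c$ of $f$. Let $J$ be
a bounded interval. Then, for all large $t$, every zero of
$u(\cdot,t)-\psi$ in $J$ is simple.
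\end{prop}

For the proof we may assume that $c=0$. Put
$B(t):=(\beta^-(t),\beta^+(t))$. By Remark \ref{eventually}, there are
$T_0$ and $k\ge0$ such that, for $t>T_0$, the function $u(\cdot,t)$ has
exactly $k$ zeros in $B(t)$,
\[
 \zeta_1(t)<\dots<\zeta_k(t).
\]
They are simple and continuous in $t$. Set $\zeta_0:=\beta^-$,
$\zeta_{k+1}:=\beta^+$, and
\[
 D_j(t):=(\zeta_j(t),\zeta_{j+1}(t))\qquad(j=0,\dots,k).
\]
The sign of $u(\cdot,t)$ in $D_j(t)$ is $(-1)^j\sigma$, where
$\sigma\in\{-1,1\}$ does not depend on $t$.

By \eqref{per}, the zeros of $\psi$ are simple. Enumerate them as an
increasing sequence $(a_i)_{i\in\mathbb Z}$ so that the sign of $\psi$ in
\[
 I_i:=(a_i,a_{i+1})
\]
is $(-1)^i\sigma$. We call such an enumeration \emph{compatible}.
Shifting the index by an even number preserves compatibility. Note that
\begin{equation}\label{slopes}
 \operatorname{sign}\psi'(a_i)=(-1)^i\sigma,\qquad
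 \operatorname{sign}u_x(\zeta_j(t),t)=(-1)^j\sigma\quad(1\le j\le k).
\end{equation}

Fix a compatible enumeration, and choose $T_1\ge T_0$ such that
$[a_0,a_{k+1}]\subset B(t)$ for $t>T_1$. Let $v:=u-\psi$. Since $\psi$
has more than $k$ zeros in $B(t)$ for large $t$, we have $v\not\equiv0$.
For $t>T_1$ we use the following terms.
\begin{itemize}
\item A zero $x$ of $v(\cdot,t)$ is \emph{matched} if
$x\in I_j\cap D_j(t)$ for some $j\in\{0,\dots,k\}$, or if
$x=a_j=\zeta_j(t)$ for some $j\in\{1,\dots,k\}$.
\item An index $j\in\{1,\dots,k\}$ is \emph{displaced} if
$\zeta_j(t)\notin(a_{j-1},a_{j+1})$.
\end{itemize}
Define
\[
 N(t):=\#\{\text{matched zeros of }v(\cdot,t)\}
 +\#\{\text{indices displaced at time }t\}.
\]
Matched zeros lie in $(a_0,a_{k+1})$, so $N(t)$ is finite. The second
term is there because a zero can become matched, or cease to be matched,
when $\zeta_j$ crosses $a_{j-1}$ or $a_{j+1}$.

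\begin{lemma}\label{mono}
The function $N$ is nonincreasing on $(T_1,\infty)$. If $v(\cdot,t_0)$
has a matched multiple zero, then $N(t)>N(t_0)$ for $T_1<t<t_0$.
\end{lemma}

\begin{proof}
Fix $t_0>T_1$, and let $x_1,\dots,x_n$ be the zeros of $v(\cdot,t_0)$ in
$[a_0,a_{k+1}]$. Choose open intervals $J_l\ni x_l$ with disjoint
closures contained in $B(t_0)$. Take them so short that none of
$v(\cdot,t_0)$, $u(\cdot,t_0)$, $\psi$ vanishes in
$\bar J_l\setminus\{x_l\}$. For $t$ close to $t_0$, continuity gives:
\begin{itemize}
\item $\bar J_l\subset B(t)$ for each $l$;
\item $v(\cdot,t)\ne0$ at the endpoints of each $J_l$ and on
$[a_0,a_{k+1}]\setminus\bigcup_lJ_l$;
\item for $1\le j\le k$, one has $\zeta_j(t)\in J_l$ if and only if
$\zeta_j(t_0)=x_l$.
\end{itemize}
Let $N_l(t)$ be the number of matched zeros in $J_l$ plus the number
(zero or one) of displaced indices $j$ with $\zeta_j(t)\in J_l$.

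Suppose that $j\in\{1,\dots,k\}$ and $\zeta_j(t_0)$ is none of the
$x_l$. Then $\zeta_j(t_0)\ne a_{j\pm1}$, since otherwise it would be a
zero of $v(\cdot,t_0)$ in $[a_0,a_{k+1}]$. So $j$ is displaced either
for all $t$ near $t_0$ or for none. Consequently,
\begin{equation}\label{split}
 N(t)-\sum_lN_l(t)\ \text{ is constant for $t$ near }t_0.
\end{equation}
We claim that, for $t$ near $t_0$,
\begin{equation}\label{claim}
\begin{aligned}
 &N_l(t)=z_{J_l}(v(\cdot,t))&&\text{if $x_l$ is matched at time }t_0,\\
 &N_l(t)\text{ is constant}&&\text{otherwise.}
\end{aligned}
\end{equation}
There are three cases. Recall that $u$ and $\psi$ have the same sign at
every zero of $v$.

\emph{Case 1: $\psi(x_l)\ne0$.} Here $J_l\subset I_i\cap D_j(t)$, with
$i,j$ independent of $t$. If $i=j$, all zeros of $v(\cdot,t)$ in $J_l$
are matched and $N_l(t)=z_{J_l}(v(\cdot,t))$. If $i\ne j$, none is
matched and $N_l(t)=0$.

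In the other two cases $x_l=a_i=\zeta_j(t_0)$ for some $i$ and some
$j\in\{1,\dots,k\}$, and
\begin{equation}\label{near}
 J_l\subset(a_{i-1},a_{i+1})\cap(\zeta_{j-1}(t),\zeta_{j+1}(t)).
\end{equation}

\emph{Case 2: $i-j$ is even.} By \eqref{near} and the signs of $u$ and
$\psi$, a zero of $v(\cdot,t)$ in $J_l$ lies in
$I_{i-1}\cap D_{j-1}(t)$, or lies in $I_i\cap D_j(t)$, or equals both
$a_i$ and $\zeta_j(t)$. If $i=j$, all these zeros are matched and $j$ is
not displaced, so $N_l(t)=z_{J_l}(v(\cdot,t))$. If $i\ne j$, none of
them is matched. Since $|i-j|\ge2$, the index $j$ is displaced, so
$N_l(t)=1$.

\emph{Case 3: $i-j$ is odd.} The zero $x_l$ is not matched at time
$t_0$, and by \eqref{slopes} it is simple. For $t$ near $t_0$ the
function $v(\cdot,t)$ therefore has exactly one zero $y(t)$ in $J_l$.
By \eqref{near} and the signs of $u$ and $\psi$,
\[
\begin{aligned}
 y(t)&\in I_{i-1}\cap D_j(t)&&\text{if }\zeta_j(t)<a_i,\\
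 y(t)&=a_i&&\text{if }\zeta_j(t)=a_i,\\
 y(t)&\in I_i\cap D_{j-1}(t)&&\text{if }\zeta_j(t)>a_i.
\end{aligned}
\]
Thus $y(t)$ is matched in exactly two situations: $i=j+1$ and
$\zeta_j(t)<a_{j+1}$, or $i=j-1$ and $\zeta_j(t)>a_{j-1}$. Since
$\zeta_j(t)\in(a_{i-1},a_{i+1})$, these are precisely the situations in
which $j$ is not displaced. Hence $N_l(t)=1$. This proves \eqref{claim}.

Now apply Lemma \ref{zero} on the intervals $J_l$. By \eqref{split} and
\eqref{claim},
\begin{equation}\label{local}
 N(t')\ge N(t_0)\ge N(t'')\quad\text{for $t'<t_0<t''$ close to $t_0$},
\end{equation}
and the first inequality is strict if some matched zero of
$v(\cdot,t_0)$ is multiple.

It remains to pass from \eqref{local} to monotonicity. Given
$T_1<t_1<t_2$, let $t^*$ be the supremum of all $t\in[t_1,t_2]$ with
$N(t)\le N(t_1)$. The first inequality in \eqref{local}, used at $t^*$,
gives $N(t^*)\le N(t_1)$. The second then gives $t^*=t_2$.
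\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{mono}, the nonnegative integer $N(t)$ is eventually
constant. So, for each compatible enumeration, there is a time after
which all matched zeros are simple.

Let $t>T_0$ be so large that $J\subset B(t)$, and let $x\in J$ be a
multiple zero of $v(\cdot,t)$. Then either $x\in I_i\cap D_j(t)$ or
$x=a_i=\zeta_j(t)$, for some $i$ and some $j\in\{0,\dots,k\}$. Since
$(u,u_x)=(\psi,\psi')$ at $(x,t)$, the number $i-j$ is even in both
cases. Hence $x$ is matched for the compatible enumeration
$(a_{m+i-j})_{m\in\mathbb Z}$. As $J$ is bounded, $i-j$ belongs to a
finite set independent of $t$. Only finitely many enumerations arise in
this way, so no such $x$ exists when $t$ is large.
\end{proof}

\subsection{Exclusion of periodic orbits and quasiconvergence}

\begin{prop}\label{exclude}
\begin{itemize}
\item[\rm(i)] If $\psi$ is as in Proposition \ref{key}, then
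$\tau(\vp)\cap\tau(\psi)=\emptyset$ for all $\vp\in\om(u)$.
\item[\rm(ii)] Suppose that $(p,q)$ contains an admissible zero of $f$
whenever $p<q$ and $f(p)<0<f(q)$. Then {\rm (Q)} holds.
\end{itemize}
\end{prop}

\begin{proof}
(i) Suppose that the two sets meet. After a translation of $\psi$, the
function $\vp-\psi$ has a multiple zero $x_0$. For large $t$, the
function $u(\cdot,t)-c$ has a fixed number $k$ of zeros in $B(t)$, and
these intervals exhaust $\R$. So $\vp-c$ changes sign at most $k$ times,
and therefore $\vp\not\equiv\psi$.

Take $t_n$ and $U$ as in \eqref{ent}. Lemma \ref{robust}, with
$w=U-\psi$ and $w_n=u(\cdot,\cdot+t_n)-\psi$, yields multiple zeros of
$u(\cdot,t)-\psi$ in $(x_0-1,x_0+1)$ at arbitrarily large times. This
contradicts Proposition \ref{key}.

(ii) By \eqref{per}, statement (i) applies to every nonconstant periodic
steady state. Now use Lemma \ref{reduce}(ii).
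\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Under (H), Lemma \ref{adm} and Proposition \ref{exclude}(ii) give (Q).
If $u(\cdot,t)$ has finitely many critical points, it takes each value
finitely many times by Rolle's theorem, so (H) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (a), \cite[Theorem 1.1]{PP1} states that each limit profile is a
constant steady state, a ground state, or a standing wave. Lemma
\ref{reduce}(ii) supplies the rest of (Q).

Now let $\theta^\pm=\theta$. The limits $u(\pm\infty,t)$ exist and equal
$\xi(t)$, where $\dot\xi=f(\xi)$ and $\xi(0)=\theta$
\cite[Lemma 3.1]{PP1}. If $c\ne\theta$ is a zero of $f$, then
$\xi(1)\ne c$ by uniqueness for this equation. The zeros of
$u(\cdot,1)-c$ thus form a bounded set, and they are isolated. Hence
\begin{equation}\label{others}
 z_\R(u(\cdot,1)-c)<\infty\quad\text{for every zero $c\ne\theta$ of }f.
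\end{equation}
We verify (H). Let $p<q$ and $f(p)<0<f(q)$. If $(p,q)$ contains a zero
of $f$ other than $\theta$, we use \eqref{others}. Otherwise $\theta$ is
the only zero of $f$ in $(p,q)$, so it is repelling. This is impossible
in case (b), and in case (c) we can take $c=\theta$. Theorem \ref{thm2}
now applies.
\end{proof}

\begin{remark}
Condition (ND) can also be removed from \cite[Theorem 1.3]{PP2}, which
concerns the exceptional case. Let $u_0(\pm\infty)=\theta$, and let
$a<\theta<b$ with $f(a)=f(b)=0$ (take $M\ge|a|,|b|$ when modifying $f$).
Then every $\vp\in\om(u)$ whose range is not contained in $(a,b)$ is a
steady state.

Indeed, if a nonconstant periodic steady state $\psi$ takes a value
outside $[a,b]$, then $(\min\psi,\max\psi)$ contains a zero of $f$ other
than $\theta$. By \eqref{others}, Proposition \ref{exclude}(i) applies
to $\psi$. So if $\vp(x_0)\notin[a,b]$, Lemma \ref{reduce}(i) shows that
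the solution $U$ in \eqref{ent} agrees with a steady state near
$(x_0,0)$. It then does so everywhere, by Lemma \ref{zero}(i). If instead
$a\le\vp\le b$ and $\vp$ attains a value $c\in\{a,b\}$, then $\vp-c$ has
a multiple zero. In that case \eqref{others}, Remark \ref{eventually},
and Lemma \ref{robust} force $\vp\equiv c$.
\end{remark}

\section{Initial data with compact support}\label{compact}

To prove Theorem \ref{thm3}, we show that $\theta$ is admissible, with
straight lines as the curves in \eqref{walls}. We use the Laplace
transform in $x$ of the solution and of the nonlinear term. A similar
identity is used for Fisher--KPP fronts in \cite{BBD}.

\begin{prop}\label{ray}
Assume \eqref{holder}. Let $u\not\equiv\theta$ be a bounded solution
with $u_0(x)=\theta$ for all large $x$. Then there is $\nu>0$ such that
$u(2\nu t,t)\ne\theta$ for all large $t$.
\end{prop}

\begin{proof}
After a translation in $x$ and an affine change of $u$, we may assume
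that $\theta=0$, $|u|\le1$, and $u_0=0$ on $[0,\infty)$. Put
$g:=f(u)-\kappa u$. There are $L,C_0>0$ with $|f(u)|\le L|u|$ and
$|g|\le C_0|u|^r$. By comparison,
\begin{equation}\label{apriori}
 |u(x,t)|\le e^{-\la x+(\la^2+L)t}\qquad(\la>0).
\end{equation}
For $\la,a>0$, let $E(\la,a)$ denote the estimate
\[
 |u(x,t)|\le e^{-\la(x-a(t+1))}\qquad(x\in\R,\ t\ge0).
\]
By \eqref{apriori}, $E(\la,\la+L/\la)$ holds for all $\la>0$. If
$E(\la,a)$ holds and $0<\nu<r\la$, then splitting the integral at
$x=a(t+1)$ gives
\begin{equation}\label{gbound}
 \int_\R e^{\nu x}|g(x,t)|\,dx
 \le C_0\Big(\frac1\nu+\frac1{r\la-\nu}\Big)e^{a\nu(t+1)}.
\end{equation}

For $\re z>0$, let $\hat u(z,t):=\int_\R e^{zx}u(x,t)\,dx$, and define
$\hat g$ in the same way. The variation of constants formula yields
\begin{equation}\label{laplace}
 e^{-(z^2+\kappa)t}\hat u(z,t)
 =\hat u(z,0)+\int_0^te^{-(z^2+\kappa)s}\hat g(z,s)\,ds.
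\end{equation}
Denote by $A(z)$ the limit of \eqref{laplace} as $t\to\infty$, whenever
it exists. If $E(\la,a)$ holds, then by \eqref{gbound} the function $A$
is defined and holomorphic in the open set
\[
 \Omega(\la,a):=\{z:\ 0<\re z<r\la,\ \ \re(z^2)+\kappa>a\re z\}.
\]
Set $\rho:=(1+r)/2$. Fix $\nu_0\ge\max\{1,|\kappa|^{1/2}\}$ such that
$\nu^2/\rho+\rho L\le\nu^2+\kappa-1$ for all $\nu\ge\nu_0$.

\emph{Step 1. For each $\nu\ge\nu_0$, the number $A(\nu)$ exists and}
\begin{equation}\label{asympt}
 \lim_{t\to\infty}\sqrt{4\pi t}\;e^{(\nu^2-\kappa)t}u(2\nu t,t)=A(\nu).
\end{equation}
Indeed, \eqref{gbound} with $\la=\nu/\rho$ and $a=\la+L/\la$ gives
\[
 \int_\R e^{\nu y-(\nu^2+\kappa)s}|g(y,s)|\,dy\le C_\nu e^{-s}.
\]
By the variation of constants formula, the expression under the limit in
\eqref{asympt} equals
\begin{multline*}
 \int_\R e^{\nu y-y^2/(4t)}u_0(y)\,dy\\
 +\int_0^t\sqrt{\frac t{t-s}}\int_\R e^{\nu y-(\nu^2+\kappa)s}\,
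 e^{-\frac{(y-2\nu s)^2}{4(t-s)}}g(y,s)\,dy\,ds.
\end{multline*}
The part with $s>t/2$ is $O(te^{-t/2})$. The rest tends to $A(\nu)$ by
dominated convergence.

The proposition follows if $A(\nu)\ne0$ for some $\nu\ge\nu_0$. Suppose,
to the contrary, that $A=0$ on $[\nu_0,\infty)$.

\emph{Step 2. There is $C_1\ge1$ such that, for $\la\ge\nu_0$, $a>0$,
and $\mu:=\rho\la$,}
\begin{equation}\label{boot}
 E(\la,a)\quad\Longrightarrow\quad
 E\Big(\mu,\ a+\frac{\log(C_1\mu)}{\mu}\Big).
\end{equation}
Below, $C\ge1$ denotes constants independent of $\la$, $a$, $x$, $t$,
and $\xi$. For $\xi\in\R$, put
\[
 z:=\mu+i\xi,\qquad\gamma:=a\mu,\qquad
 \eta:=\gamma+1-\re(z^2+\kappa)=\gamma+1-\mu^2-\kappa+\xi^2.
\]
By \eqref{gbound}, $|\hat g(z,s)|\le Ce^{\gamma(s+1)}$.

If $\eta\le0$, the segment from $\mu$ to $z$ lies in $\Omega(\la,a)$.
Since $A$ vanishes at the real points near $\mu$, the identity theorem
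gives $A(z)=0$. By \eqref{laplace},
\[
 |\hat u(z,t)|
 =\Big|\int_t^\infty e^{(z^2+\kappa)(t-s)}\hat g(z,s)\,ds\Big|
 \le Ce^{\gamma(t+1)}.
\]
If $\eta>0$, we use \eqref{laplace} directly, together with
$|\hat u(z,0)|\le1$. For $t\ge\mu^{-2}$ this gives
\begin{align*}
 |\hat u(z,t)|
 &\le e^{(\gamma+1)t}\Big(e^{-\eta t}
   +Ce^\gamma\int_0^te^{-\eta(t-s)-s}\,ds\Big)\\
 &\le Ce^{(\gamma+1)(t+1)}\min\{1,\mu^2/\eta\}.
\end{align*}
When $|\xi|\ge2\mu$ we have $\eta\ge\xi^2/2$. So, for all $\xi$ and all
$t\ge\mu^{-2}$,
\[
 |\hat u(\mu+i\xi,t)|\le Ce^{(\gamma+1)(t+1)}\min\{1,\mu^2/\xi^2\}.
\]
Fourier inversion now gives
\[
 e^{\mu x}|u(x,t)|\le C\mu\,e^{(\gamma+1)(t+1)}.
\]
By \eqref{apriori}, the same bound holds for $t\le\mu^{-2}$. This proves
\eqref{boot} with $C_1=eC$.

\emph{Step 3.} Start from $E(\nu_0,\nu_0+L/\nu_0)$ and iterate
\eqref{boot}. With $\la_n:=\rho^n\nu_0$, the series
$\sum_n\log(C_1\la_n)/\la_n$ converges. Hence there is a single
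$a<\infty$ such that $E(\la_n,a)$ holds for all $n$. Letting
$n\to\infty$, we find that $u(x,t)=0$ for $x>a(t+1)$. Since
$u\not\equiv0$, this contradicts Lemma \ref{zero}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $u\not\equiv\theta$. Proposition \ref{ray}, applied
to $u(x,t)$ and to $u(-x,t)$, shows that $\theta$ is admissible. All
other zeros of $f$ are admissible by \eqref{others} and Lemma \ref{adm}.
Proposition \ref{exclude}(ii) gives (Q).
\end{proof}

\section{A quasiconvergent solution that does not converge}\label{drift}

We build $u_0$ by successive modifications far from the origin, as in
\cite{CE,P1}. The nonlinearity is chosen so that the left and the right
end state invade each other in turn.

Let $s_n:=1-2^{-n}$ for $n\ge0$, and $h_n:=1-e^{-n^2}$ for $n\ge1$. Fix
a smooth function that is positive in $(0,1)$ and zero elsewhere. On
each interval $[s_{n-1},s_n]$ and $[-s_n,-s_{n-1}]$, let $f$ be a
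multiple of this function, rescaled to that interval. Choose the
multiples so that
\[
 F(s_n)=h_{2n-1},\qquad F(-s_n)=h_{2n}\qquad(n\ge1).
\]
Set $f=0$ outside $(-1,1)$. The multiples decay faster than any power of
$2^{-n}$, so $f\in C^\infty(\R)$. In $(-1,1)$, the zeros of $f$ are the
points $\pm s_n$, and $sf(s)>0$ elsewhere. Also $F(\pm1)=1$, and $F<1$
in $(-1,1)$.

\begin{lemma}\label{invade}
Let $w$ solve \eqref{eq} with a continuous nonincreasing initial value
that equals $b=s_m$ near $-\infty$ and $a=-s_n$ near $+\infty$, where
$m,n\ge1$. As $t\to\infty$, $w(\cdot,t)$ converges locally uniformly to
$b$ if $F(b)>F(a)$, and to $a$ if $F(a)>F(b)$.
\end{lemma}

\begin{proof}
We treat the case $F(b)>F(a)$; the other is symmetric. By comparison,
$a\le w\le b$ and $w$ is nonincreasing in $x$. Choose $q\in(s_{m-1},b)$
with $F(q)>F(a)$. Then $f(q)>0$, and $F<F(q)$ on $[a,q)$. So the even
steady state $\psi$ with $\psi(0)=q$ decreases to the value $a$ at some
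finite $d>0$. Choose $x_0$ with $w(\cdot,0)=b$ on $[x_0-d,x_0+d]$.
Comparison with $\psi(\cdot-x_0)$ on this interval gives $w(x_0,t)\ge q$
for all $t$.

By Theorem \ref{thm1}, each $\vp\in\om(w)$ is a nonincreasing steady
state. Its limits at $\pm\infty$ are zeros of $f$ at which $F$ has the
same value. From $\vp(x_0)\ge q$ we get $\vp(-\infty)=b$. Since $F<F(b)$
on $[a,b)$, it follows that $\vp\equiv b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
We construct initial values $u_0^n$ as in Lemma \ref{invade} whose pairs
$(b,a)$ of end values are, successively,
\[
 (s_1,-s_1),\ (s_2,-s_1),\ (s_2,-s_2),\ (s_3,-s_2),\ \dots
\]
The corresponding solutions $u^n$ converge to the constants $l_n$ given
by $-s_1,s_2,-s_2,s_3,\dots$

Choose any such $u_0^1$. Given $u_0^n$, take $t_n>n$ with
$|u^n(0,t_n)-l_n|<1/n$. Next take $R_n>R_{n-1}+1$, where $R_0:=0$, so
large that $u_0^n$ is constant on $(-\infty,-R_n]$ and on
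$[R_n,\infty)$, and
\begin{equation}\label{close}
 |u(0,t_n)-l_n|<2/n
\end{equation}
for every solution $u$ with $|u_0|\le1$ and $u_0=u_0^n$ on $[-R_n,R_n]$.
This is possible because $|u-u^n|\le e^{Lt}\,\Gamma_t*|u_0-u_0^n|$,
where $L$ is the Lipschitz constant of $f$ and $\Gamma_t$ is the heat
kernel. Let $u_0^{n+1}$ be continuous and nonincreasing, equal to
$u_0^n$ on $[-R_n,R_n]$, and with the next pair of end values.

The limit $u_0$ of the functions $u_0^n$ is continuous and
nonincreasing, and $u_0(\mp\infty)=\pm1$. Its solution satisfies
$|u|\le1$ and \eqref{close} for all $n$. Therefore
\[
 \{\vp(0):\vp\in\om(u)\}=[-1,1].
\]
By Theorem \ref{thm1}, the limit profiles are nonincreasing steady
states on a single level of $H$. Those with $\vp(0)=\pm1$ are the
constants $\pm1$, so this level is $H=1$. For each $s\in(-1,1)$, the
only nonincreasing steady state on this level with $\vp(0)=s$ is a
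translate of the standing wave from $1$ to $-1$. Every translate arises
from some $s$.
\end{proof}

\end{document}
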